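\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ts}{{\theta^\ast}}
\newcommand{\ls}{{\lambda^\ast}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\bf Bayesian model selection consistency without a lower bound on the marginal likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we give a short proof of the theorem of Yang and Pati that regular and fractional posteriors select the smallest model containing the truth. The usual argument begins by bounding the marginal likelihood from below with high probability. We omit this step. The truth is compared with one nearby parameter at a time, and when the comparison is averaged over the prior, the marginal likelihood cancels. Both parts of the theorem follow from the resulting inequality, with explicit error bounds and with no use of posterior contraction theory. The original complexity assumption for regular posteriors leaves the relation between its constants unspecified. We determine exactly which values make the theorem true, and the proof covers all of them.
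\end{abstract}

\section{Introduction}

When a prior is spread over many models, several of which contain the truth, one hopes that the posterior will settle on the smallest of these. In infinite dimensions this can rarely be checked by computing marginal likelihoods. Ghosal, Lember and van der Vaart \cite{GLV} showed for density estimation that oversized models are discarded if their priors are thin near the truth. Yang and Pati \cite[Theorem 4]{YP} obtained selection consistency for general experiments and countably many models, for both the regular and the fractional posterior. Their theorem is the subject of this article.

The proof in \cite{YP} follows the method of \cite{Schwartz,GGV,GV}. It relies on a testing lemma and on two lower bounds for the marginal likelihood, one for each kind of posterior. It then estimates a six-term decomposition in the regular case and a five-term decomposition in the fractional case. For Gaussian process regression, Jiang and Tokdar \cite{JT} give a shorter deduction from a contraction theorem and a lemma on sets of small prior mass, both of which rest on the same lower bound. That bound remains the standard starting point \cite{Castillo,NP}.

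Another line of work treats the numerator and denominator of the posterior together \cite{KZ,Kleijn}. The closest argument to ours is that of Kleijn \cite[Lemma 2.2]{Kleijn}, which is related to an inequality of Le Cam. He observes that the denominator of the regular posterior cancels when the data are drawn from a local prior predictive distribution. The conclusion is then carried over to the true distribution by a further property, remote contiguity, which has to be established separately.

Our aim is to obtain the cancellation directly under the true distribution, for every power of the likelihood. This is done in Lemma~\ref{lem:key}, whose proof uses only Chebyshev's inequality and Tonelli's theorem. No event on which the marginal likelihood is large is constructed, and no contiguity statement is needed. The two kinds of posterior, and the two kinds of incorrect model, are handled by one estimate.

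The ingredients have precedents. Besides the cancellation in \cite{Kleijn}, we borrow from Shen and Wasserman \cite{SW} the use of Chebyshev's inequality at each fixed parameter; they use it to bound the denominator (see also \cite[Lemma 1]{SM}). Changing measure to one nearby parameter is a familiar device \cite[Lemma 8]{Han}. Taking a maximum of local tests goes back to \cite{LeCam,Birge}, and replacing tests by affinities for fractional posteriors to \cite{WH,BPY}. The simplification lies in the order of the steps: we take the expectation over the data first and average over the prior afterwards.

We describe the setting in \S\ref{sec:background}, state the theorem in \S\ref{sec:statement}, and prove it in \S\ref{sec:proof}. Appendix~\ref{app} contains two counterexamples concerning the constants in \cite{YP}. The proof does not depend on them.

\subsection{Notations}
Dependence on $n$ is mostly suppressed. For densities $p,q$ and $\alpha\in(0,1)$, the affinity $A_\alpha$ and the R\'enyi divergence $D_\alpha$ are defined by
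\[
A_\alpha(p,q)=\int p^\alpha q^{1-\alpha}\,d\mu=e^{-(1-\alpha)D_\alpha(p,q)}.
\]
We write $N(\eps,\F,d)$ for the least number of closed $d$-balls of radius $\eps$ that cover $\F$. A test is a measurable function of the data with values in $[0,1]$. Sets whose prior mass appears in an assumption are taken to be measurable.

\section{Background and problem formulation}\label{sec:background}

At stage $n$ we observe $X=X^{(n)}$. Its possible laws $\Prob_\theta$, $\theta\in\Theta$, have jointly measurable densities $p_\theta(x)$ with respect to a $\sigma$-finite measure $\mu$. No independence is assumed. The true parameter is $\ts$, and $\E$ denotes expectation under $\Prob_\ts$. The space $\Theta$ carries a semimetric $d$ and is a countable union of models $\Theta_\lambda$, $\lambda\in\Lambda$, which may overlap. The smallest model containing $\ts$ has index $\ls$. For any other index, we write $\lambda>\ls$ if $\ts\in\Theta_\lambda$ and $\lambda<\ls$ otherwise.

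The prior $\Pi$ on pairs $(\lambda,\theta)$ chooses $\lambda$ with probability $\pi_\lambda$ and then draws $\theta$ from a distribution $\Pi_\lambda$ on $\Theta_\lambda$. Models and priors may change with $n$. Put $L_\theta=p_\theta(X)/p_\ts(X)$. For $\alpha\in(0,1]$, the posterior of order $\alpha$ is defined by
\begin{equation}\label{eq:bayes}
Z\cdot\Pi_\alpha(W\mid X)=\int_W L_\theta^\alpha\,d\Pi,
\qquad\text{where}\quad Z=\int L_\theta^\alpha\,d\Pi .
\end{equation}
It is called regular if $\alpha=1$ and fractional if $\alpha<1$. Since $L_\theta^\alpha\le\alpha L_\theta+1-\alpha$, we have $\E L_\theta^\alpha\le1$, so $Z$ is almost surely finite. On $\{Z=0\}$, any choice of the posterior satisfies \eqref{eq:bayes}.

\paragraph{Definition:} The posterior is \emph{model selection consistent} if $\E\,\Pi_\alpha(\lambda=\ls\mid X)\to1$ as $n\to\infty$.

\medskip
For the regular posterior, the following local condition is imposed on each incorrect model $\Theta_\lambda$.

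\paragraph{Assumption A1 (Local tests):} Whenever $\eps>0$ and $\theta_1\in\Theta_\lambda$ satisfy $d(\theta_1,\ts)>\eps$, some test $\psi$ has
\[
\E\psi\le e^{-bn\eps^2}
\qquad\text{and}\qquad
\Prob_\theta(1-\psi)\le e^{-bn\eps^2}\quad\text{for all $\theta\in\Theta_\lambda$ with $d(\theta,\theta_1)\le a\eps$}.
\]
Here and below, the constants $a,b,c,C,D,H,M$ are positive and do not depend on $n$ or $\lambda$.

\section{Model selection consistency for Bayesian procedures}

\subsection{Assumptions and main result}\label{sec:statement}

Let $\eps_\ast=\eps_{n,\ls}$ be the rate attached to the true model, and put $t=n\eps_\ast^2$. The first three assumptions are those of \cite{YP}.

\paragraph{Assumption B1 (Prior concentration):} We have $t\to\infty$, $\pi_\ls\ge e^{-t}$ and $\Pi_\ls(B)\ge e^{-ct}$, where $B$ is the Kullback--Leibler neighborhood
\[
B=\big\{\theta\in\Theta_\ls:\ \E[-\log L_\theta]\le t,\ \ \mathrm{Var}[\log L_\theta]\le t\big\}.
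\]

\paragraph{Assumption B2 (Prior anti-concentration):} Every $\lambda>\ls$ has a rate $\eps_\lambda\ge\eps_\ast$ such that
\begin{align*}
\Pi_\lambda\big(d(\theta,\ts)\le M\eps_\lambda\big)&\le e^{-Ht} &&\text{in the regular case},\\
\Pi_\lambda\big(D_\alpha(p_\theta,p_\ts)\le Mn\eps_\lambda^2\big)&\le e^{-Ht} &&\text{in the fractional case}.
\end{align*}

\paragraph{Assumption B3 (Identifiability):} For some $\delta_n>M\eps_\ast$, every $\theta\in\Theta_\lambda$ with $\lambda<\ls$ satisfies $d(\ts,\theta)\ge\delta_n$ in the regular case, and $D_\alpha(p_\ts,p_\theta)\ge n\delta_n^2$ in the fractional case.

\medskip
The last assumption concerns only the regular posterior. Define the separation radius of a model by $r_\lambda=\delta_n$ for $\lambda<\ls$ and $r_\lambda=M\eps_\lambda$ for $\lambda>\ls$.

\paragraph{Assumption B4 (Model complexity):} Every model with $\lambda\ne\ls$ satisfies A1 and contains a sieve $\F_\lambda$ with $\Pi_\lambda(\F_\lambda^c)\le e^{-Ht}$. The covering numbers $N_\lambda=N(ar_\lambda/3,\F_\lambda,d)$ satisfy
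\[
\eta_n:=\sum_{\lambda\ne\ls}N_\lambda\,e^{-bnr_\lambda^2}\to0 .
\]
This merges the entropy and summability conditions of \cite{YP}, with which it is compared after the theorem.

\begin{theorem}[Model selection consistency]\label{thm:main}
Let $H>c+2$ and $\gamma=(H-c-2)/2$.
\begin{enumerate}
\item (Regular posteriors). If B1--B4 hold with $bM^2\ge H$, then
\[
\E\,\Pi_1(\lambda\ne\ls\mid X)\le\frac1{\gamma^2t}+4e^{-\gamma t}+2\eta_n\to0 .
\]
\item (Fractional posteriors). Let $\alpha\in(0,1)$ and $m=\min(\alpha,1-\alpha)$. If B1--B3 hold with $m(1-\alpha)M\ge H$, then
\[
\E\,\Pi_\alpha(\lambda\ne\ls\mid X)\le\frac1{\gamma^2t}+4e^{-\gamma t}\to0 .
\]
\end{enumerate}
\end{theorem}

Part 2 is the second part of \cite[Theorem 4]{YP}, with explicit thresholds for the large constants $H$ and $M$. For Part 1, the complexity assumption printed in \cite{YP} consists of A1 and, with $\eps_\lambda=\delta_n$ for $\lambda<\ls$, the bounds
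\begin{equation}\label{eq:printed}
\log N(\,\cdot\,,\F_\lambda,d)\le n\eps_\lambda^2,\qquad
\Pi_\lambda(\F_\lambda^c)\le e^{-Dn\eps_\lambda^2},\qquad
\sum_{\lambda\ne\ls}e^{-Cn\eps_\lambda^2}\le1 .
\end{equation}
The covering radius is left unspecified there, and we take it to be at most $ar_\lambda/3$. Suppose that $M\ge1$ and
\begin{equation}\label{eq:constants}
b>1+C\qquad\text{and}\qquad D>c+2 .
\end{equation}
Then \eqref{eq:printed} implies B4 once $H$ is replaced by $\min(H,D)$, because $r_\lambda\ge\eps_\lambda\ge\eps_\ast$ and
\[
\eta_n\le\sum_{\lambda\ne\ls}e^{-(b-1)n\eps_\lambda^2}\le e^{-(b-1-C)t}.
\]
Condition \eqref{eq:constants} is not stated in \cite{YP}, but it cannot be omitted. If either inequality fails, Appendix~\ref{app} gives an inconsistent posterior satisfying all the printed assumptions, at every covering radius and however large $H$ and $M$ are. Theorem~\ref{thm:main} therefore contains the printed statement for every $(b,c,C,D)$ for which that statement is true.

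Assumption B4 also accommodates other ways of scaling \eqref{eq:printed}. If the sieves are taken at the rate $r_\lambda$, as in the proof in \cite{YP}, then $\Pi_\lambda(\F_\lambda^c)\le e^{-DM^2t}$, and a large $M$ removes the restriction on $D$. If instead one puts $\eps_\lambda=\delta_n/M$ for $\lambda<\ls$, so that the gap is a large multiple of the entropy rate as in \cite{GLV}, then $\eta_n\le e^{-(bM^2-1-C)t}$ for large $M$, which removes the restriction on $b$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Both parts come from the following inequality.

\begin{lemma}\label{lem:key}
Under B1, for all $\alpha\in(0,1]$ and $\gamma>0$, every measurable set $W$ of pairs $(\lambda,\theta)$, and every test $\phi$,
\[
\E\,\Pi_\alpha(W\mid X)\le\E\phi+\frac1{\gamma^2t}+e^{(c+2+\gamma)t}\int_W\E\big[(1-\phi)L_\theta^\alpha\big]\,d\Pi .
\]
\end{lemma}

\begin{proof}
Let $u=(1-\phi)\,\Pi_\alpha(W\mid X)$, so that $0\le u\le1$ and $\Pi_\alpha(W\mid X)\le\phi+u$. Fix $\theta\in B$. By Chebyshev's inequality, $-\log L_\theta\le(1+\gamma)t$ except on an event of probability at most $1/(\gamma^2t)$. Off that event $e^{(1+\gamma)t}L_\theta^\alpha\ge1$, and therefore
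\[
\E u\le\frac1{\gamma^2t}+e^{(1+\gamma)t}\,\E[uL_\theta^\alpha].
\]
Average this inequality under $\Pi$ over the set $\{\ls\}\times B$. The set has mass at least $e^{-(c+1)t}$, and the integral of $L_\theta^\alpha$ over it is at most $Z$. By Tonelli's theorem,
\[
\E u\le\frac1{\gamma^2t}+e^{(c+2+\gamma)t}\,\E[uZ].
\]
Finally, $uZ=\int_W(1-\phi)L_\theta^\alpha\,d\Pi$ by \eqref{eq:bayes}.
\end{proof}

Take $W=\{\lambda\ne\ls\}$. It suffices to find a test $\phi$, with $\E\phi\le2\eta_n$ in Part 1 and $\phi=0$ in Part 2, such that for each $\lambda\ne\ls$
\begin{equation}\label{eq:goal}
\E\big[(1-\phi)L_\theta^\alpha\big]\le2e^{-Ht}
\quad\text{for all $\theta\in\Theta_\lambda$ outside a set of $\Pi_\lambda$-mass at most $2e^{-Ht}$.}
\end{equation}
Indeed, this expectation never exceeds one and $\sum_\lambda\pi_\lambda=1$, so the integral in Lemma~\ref{lem:key} is then at most $4e^{-Ht}$. Since $c+2+\gamma-H=-\gamma$, the stated bounds follow.

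\paragraph{Part 1 on regular posteriors:}
Let $G_\lambda=\{\theta\in\F_\lambda:\ d(\theta,\ts)\ge r_\lambda\}$. By B2--B4, $\Pi_\lambda(G_\lambda^c)\le2e^{-Ht}$. We may assume that $\eta_n$ is finite. Split $G_\lambda$ into at most $N_\lambda$ nonempty pieces of diameter at most $2ar_\lambda/3$. Apply A1 at one point of each piece, with $\eps\in(2r_\lambda/3,r_\lambda)$ close enough to $r_\lambda$. This gives a test of $\ts$ against the whole piece with both errors at most $2e^{-bnr_\lambda^2}$. Let $\phi$ be the supremum of these countably many tests, over all pieces and all $\lambda\ne\ls$. Then $\E\phi\le2\eta_n$. For $\theta\in G_\lambda$, since $r_\lambda\ge M\eps_\ast$,
\[
\E[(1-\phi)L_\theta]\le\Prob_\theta(1-\phi)\le2e^{-bM^2t}\le2e^{-Ht},
\]
which proves \eqref{eq:goal}.

\paragraph{Part 2 on fractional posteriors:}
With $\phi=0$, the expectation in \eqref{eq:goal} is $A_\alpha(p_\theta,p_\ts)$. For $\lambda>\ls$, B2 shows that it is at most $e^{-(1-\alpha)Mt}\le e^{-Ht}$ outside a set of mass at most $e^{-Ht}$. For $\lambda<\ls$ and every $\theta\in\Theta_\lambda$, B3 and $M\ge1$ give
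\[
A_\alpha(p_\theta,p_\ts)\le A_\alpha(p_\ts,p_\theta)^m\le e^{-m(1-\alpha)M^2t}\le e^{-Ht}.
\]
The first step, needed only because B3 lists the two densities in the opposite order, is H\"older's inequality for the product
$p^\alpha q^{1-\alpha}=(q^\alpha p^{1-\alpha})^m\,p^{\alpha-m(1-\alpha)}\,q^{1-\alpha-m\alpha}$,
whose three exponents are positive and sum to one. This proves \eqref{eq:goal} and the theorem. \qed

\appendix
\section{Necessity of the relations between the constants}\label{app}

\begin{proposition}
Suppose that $b\le1+C$ or $D\le c+2$. Then there is a sequence of experiments and priors whose regular posterior is not model selection consistent, although for any $H,M$ and all large $n$ it satisfies A1, B1--B3 and \eqref{eq:printed} at every covering radius.
\end{proposition}

\begin{proof}
Let $X$ take values in $[0,2]$, identify parameters with distributions, and let $\ts$ be uniform on $[0,1]$. Take $\eps_\ast=n^{-1/4}$, so that $t=\sqrt n$ and $M\eps_\ast<1$ for large $n$. Given $J$ and $\ell$ with $J\ell\le1$, let $\theta_j$ be uniform on $I_j=[(j-1)\ell,j\ell)$ for $1\le j\le J$. Let $d$ be the discrete metric and $a=1/2$. Only $\eps<1$ occurs in A1, and the balls there are single points. The indicator of $I_j$ tests $\ts$ against $\theta_j$ with errors $\ell$ and $0$. Hence A1 holds whenever $\ell\le e^{-bn}$.

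\paragraph{Case $b\le1+C$:}
Take $\ell=e^{-(1+C)n}$ and $J=\lfloor e^{Cn}\rfloor\lfloor e^n\rfloor$. Give the model $\Theta_\ls=\{\ts\}$ weight $1/2$. Divide the $\theta_j$ into $\lfloor e^{Cn}\rfloor$ equally weighted models of $\lfloor e^n\rfloor$ points, each with the uniform prior. All the assumptions hold with $\delta_n=1$ and $\F_\lambda=\Theta_\lambda$. With probability $J\ell\to1$ the observation lies in some $I_j$, and then the posterior odds against $\ls$ are $1/(J\ell)\ge1$.

\paragraph{Case $D\le c+2$:}
Take $J=\lceil e^{bn}\rceil$ and $\ell=1/J$. Add the uniform distribution $\theta'$ on $(1,2]$ and the mixture $\theta''=e^{-t}\ts+(1-e^{-t})\theta'$. Put $d(\theta'',\ts)=0$ and keep all other distinct pairs at distance one. Assumption A1 still holds, since $\theta'$ can be tested without error.

Let $\Theta_\ls=\{\ts,\theta',\theta''\}$ have weight $e^{-t}$, and let $\Pi_\ls$ put mass $e^{-ct}$ on $\theta''$ and the rest on $\theta'$. Since $L_{\theta''}=e^{-t}$ almost surely, B1 holds. The only other model is $\Theta_\lambda=\Theta_\ls\cup\{\theta_1,\dots,\theta_J\}$. Its prior spreads mass $e^{-Dt}$ evenly over the $\theta_j$ and puts the rest on $\theta'$. Then B3 is vacuous, while B2 and \eqref{eq:printed} hold with $\eps_\lambda=\eps_\ast$ and $\F_\lambda=\{\theta'\}$. Almost surely, the posterior odds against $\ls$ are
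\[
\frac{(1-e^{-t})\,e^{-Dt}}{e^{-(c+2)t}}\ge1-e^{-t}.
\]

In both cases, $\limsup_n\E\,\Pi_1(\lambda=\ls\mid X)\le1/2$.
\end{proof}

The first construction also shows that the unspecified radius in \eqref{eq:printed} cannot be read as $\delta_n$ itself. One ball of that radius covers every $\theta_j$. A single incorrect model with $J=1/\ell=\lceil e^{bn}\rceil$ would then be a counterexample for every $b$.

\end{document}
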